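\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\LL}{\mathbf{L}}
\newcommand{\uX}{\underline{X}}
\newcommand{\sC}{\mathscr{C}}
\newcommand{\cA}{\mathcal{A}}
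\newcommand{\cF}{\mathcal{F}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cH}{\mathcal{H}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Coh}{Coh}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title{A short proof of the support property on surface root stacks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Liu and Shen that tilting produces Bridgeland stability conditions on surface root stacks, with the support property for the rational Chen-Ruan cohomology. One estimate, obtained by restricting objects to curves, yields both the Harder-Narasimhan filtrations and the support property for all real parameters.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
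\tableofcontents

\section{Introduction}

A sheaf on a Deligne-Mumford stack has more numerical invariants than its Chern character records, because the stabilizer groups act on it. These invariants are collected in the Chen-Ruan cohomology \cite{CR04}. To deform a Bridgeland stability condition \cite{Bri07} in the new directions, one needs the support property for this larger lattice.

On smooth projective surfaces, stability conditions are obtained by tilting the category of coherent sheaves \cite{Bri08, AB13, MS17}. Liu and Shen \cite{LS24} extended this construction to root stacks. The purpose of this paper is to give a short proof of their main theorem.

\begin{theorem}[Theorem \ref{main}]\label{intro}
Let $\uX$ be the $n$-th root stack of a smooth complex projective surface $X$ along a smooth curve $C$. For all $B,H\in\NS(X)_{\RR}$ with $H$ ample and all $t>0$, the tilt stability condition $\sigma_{B,H,t}$ (Definition \ref{tilt}) is a Bridgeland stability condition on $\uX$, and its support property holds for the rational Chen-Ruan cohomology.
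\end{theorem}

Other constructions on stacks include gluing along semiorthogonal decompositions \cite{CP10}, and the results for Kleinian orbisurfaces \cite{LR22} and normal Deligne-Mumford surfaces \cite{JK26}. For projective schemes, stability conditions are now known to exist in every dimension \cite{Li26, LLL26}, and Cheng \cite{Che26} deduces the full support property from a mass-Hom bound. That criterion takes the Harder-Narasimhan filtrations and the mass-Hom bound as input. To our knowledge, the only earlier proof of Theorem \ref{intro} is the one in \cite{LS24}.

That proof has four stages. For rational $B$ and $H$, Harder-Narasimhan filtrations come from the fact that the tilted heart is Noetherian. The support property for ordinary cohomology is then taken from the wall-crossing argument for surfaces. The longest stage bounds the twisted sectors, using parabolic sheaves, a gerbe over $X$, and a case analysis of the Harder-Narasimhan factors of auxiliary objects. Finally, Bridgeland's deformation theorem is used to reach real $B$ and $H$.

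We replace all four stages by one inequality. Let $Z$ be the central charge. For \emph{every} object $E$ of the tilted heart, we show that
\begin{equation}\label{introestimate}
\|\ch_{orb}(E)\|\leq M\,w(E),\qquad\text{where}\quad w(E)=|Z(E)|+\sup_{A\subseteq E}\bigl(-\Re Z(A)\bigr).
\end{equation}
If $E$ is semistable, then $w(E)\leq 2|Z(E)|$, which gives the support property. If $A$ destabilizes an arbitrary $E$, then $w(A)\leq 3w(E)<\infty$. So there are finitely many destabilizing classes, which gives the Harder-Narasimhan filtration.

To prove \eqref{introestimate}, we restrict $E$ to a curve $D$. Up to a twist, and up to errors controlled by the Bogomolov inequality, the two cohomology sheaves of $E|_{D}$ are a subobject and a quotient of $E$. This bounds $\Re Z$ from above on every direct summand of $E|_{D}$. Ample curves then control $\ch_{1}(E)$. The stacky curve, on which $E$ splits into weight spaces, controls the twisted sectors. Apart from the basic structure of root stacks and of tilted hearts, we use only the Hodge index theorem and the Bogomolov inequality for slope semistable sheaves \cite{JK24}, both of which are also used in \cite{LS24}.

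Several ingredients have earlier sources. The rank bound in Lemma \ref{rank} adapts an argument of \cite[Section 5.2]{LS24}, and that paper also turns one-sided bounds into two-sided ones by means of a known sum. Deriving Harder-Narasimhan filtrations from a finite set of central charges is the polygon method of \cite{Bay19} and \cite[Proposition 4.10]{MS17}. The function $w$ is modeled on the mass of an object \cite{Bri07, Ike21}, but it makes sense before Harder-Narasimhan filtrations are known to exist. The new step is the restriction estimate, Proposition \ref{restriction}.

\subsection{Outline of Paper}
Section \ref{section2} contains background on root stacks and stability. Section \ref{section3} reads off the orbifold Chern character from the restriction to the stacky curve. Section \ref{section4} introduces tilt stability and the function $w$. Section \ref{section5} proves \eqref{introestimate} and the main theorem.

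\subsection{Notation and conventions}
We work over $\CC$. The curve $C$ is taken to be connected; see Remark \ref{disconnected} for the general case. We fix $n\geq1$, classes $B,H\in\NS(X)_{\RR}$ with $H$ ample, and a real number $t>0$. A divisor on $X$ and its pullback to $\uX$ are denoted by the same letter. For $E\in D^{b}(\uX)$ we put
\[
\ch^{B}(E)=e^{-B}\ch(E),\qquad r(E)=\ch_{0}(E),\qquad d(E)=H\cdot\ch_{1}^{B}(E),
\]
and write $\cH^{i}(E)$ for the cohomology sheaves. If $D$ is an effective divisor on $\uX$, then $E|_{D}$ means $E\otimes^{\LL}\OO_{D}\in D^{b}(\uX)$, the cone of $E(-D)\to E$.

The ample cone is open, so by Bertini's theorem we can fix irreducible very ample curves $D_{1},\dots,D_{m}\subset X$, not contained in $C$, whose classes form a basis of $\NS(X)_{\RR}$ and satisfy
\begin{equation}\label{basis}
H=h_{1}D_{1}+\dots+h_{m}D_{m},\qquad h_{i}>0.
\end{equation}

\section{Preliminaries}\label{section2}

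\subsection{Root stacks}
This subsection lists standard facts, for which we refer to \cite{Cad07, IU15}.

Let $\pi:\uX\to X$ be the root stack. Over an affine open set $\Spec A$ on which $C$ has equation $f$, it is $[\Spec(A[y]/(y^{n}-f))/\mu_{n}]$. It is a smooth Deligne-Mumford stack, and $\pi$ is flat. The equation $y=0$ defines a divisor $j:\sC\hookrightarrow\uX$ with $n\sC=\pi^{*}C$, and $p:\sC\to C$ is a $\mu_{n}$-gerbe. Put $\rho_{k}=\OO_{\uX}(-k\sC)$, and use the same symbol for its restriction to $\sC$. Every line bundle on $\uX$ has the form $\pi^{*}L\otimes\rho_{k}$. For a sheaf or a $K$-class $F$ on $C$, we abbreviate $j_{*}(p^{*}F\otimes\rho_{k})$ to $F\rho_{k}$.

\begin{theorem}[{\cite[Theorems 1.5 and 1.6]{IU15}}]\label{IU}
The weights of $\mu_{n}$ give a direct sum decomposition $\Coh(\sC)=\bigoplus_{k=0}^{n-1}p^{*}\Coh(C)\otimes\rho_{k}$. There is a semiorthogonal decomposition
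\[
D^{b}(\uX)=\langle D^{b}(C)\rho_{1},\dots,D^{b}(C)\rho_{n-1},\pi^{*}D^{b}(X)\rangle
\]
into $n-1$ copies of $D^{b}(C)$ and one copy of $D^{b}(X)$.
\end{theorem}

\begin{lemma}\label{resolution}
Every $G\in\Coh(\uX)$ is a quotient of a finite direct sum of line bundles with $d<0$.
\end{lemma}

\begin{proof}
Locally $G$ is a $\ZZ/n\ZZ$-graded module, so $\bigoplus_{k=0}^{n-1}\pi^{*}\pi_{*}(G\otimes\rho_{-k})\otimes\rho_{k}\to G$ is surjective. By Serre's theorem, each $\pi_{*}(G\otimes\rho_{-k})$ is a quotient of a sum of copies of $\OO_{X}(-lD_{1})$ for $l\gg0$.
\end{proof}

\subsection{Orbifold Chern character}
A Deligne-Mumford stack has the same rational cohomology as its coarse space \cite[Proposition 36]{Beh04}. We therefore regard $\ch(E)$ as an element of $\HH^{*}(X,\QQ)$. Then $\sC$ has class $C/n$, and $\ch_{1}(E)\in\frac1n\NS(X)$. The inertia stack of $\uX$ consists of $\uX$ and $n-1$ copies of $\sC$, so as a vector space
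\[
\HH^{*}_{CR}(\uX,\QQ)=\HH^{*}(X,\QQ)\oplus\HH^{*}(C,\QQ)^{\oplus(n-1)}.
\]
We use the same lattice as \cite{LS24}.

\begin{definition}\label{chorb}
By Theorem \ref{IU}, a class in $K_{0}(\uX)$ is uniquely of the form $[E]=\pi^{*}u+\sum_{k=1}^{n-1}\pr_{k}(E)\rho_{k}$ with $u\in K_{0}(X)$ and $\pr_{k}(E)\in K_{0}(C)$. Set
\[
\ch_{orb}(E)=\bigl(\ch(E),\ch(\pr_{1}(E)),\dots,\ch(\pr_{n-1}(E))\bigr)\in\HH^{*}_{CR}(\uX,\QQ).
\]
Let $\Lambda$ be the image of $\ch_{orb}$, and fix a norm $\|\cdot\|$ on $\HH^{*}_{CR}(\uX,\RR)$.
\end{definition}

\subsection{Slope stability}
A sheaf $G$ of positive rank has slope $\mu(G)=d(G)/r(G)$, and a nonzero torsion sheaf has slope $+\infty$. A nonzero torsion free sheaf $G$ is $\mu_{H}$-semistable if $\mu(F)\leq\mu(G)$ for all $F\subset G$ with $0<r(F)<r(G)$, and $\mu_{H}$-stable if these inequalities are strict. Neither notion depends on $B$.

\begin{theorem}[Bogomolov inequality, \cite{JK24}]\label{bogomolov}
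Let $H'$ be a rational ample class on $X$. A torsion free $\mu_{H'}$-semistable sheaf $G$ on $\uX$ satisfies $\ch_{1}(G)^{2}\geq 2r(G)\ch_{2}(G)$.
\end{theorem}

Our class $H$ is real. The passage to real classes is well known (compare \cite{GKP16, CMZ26}), and we include it for completeness.

\begin{lemma}\label{realH}
A torsion free sheaf $G$ on $\uX$ has a Harder-Narasimhan filtration for $\mu$, which can be refined to a filtration with torsion free $\mu_{H}$-stable factors of the same slopes. If $G$ is $\mu_{H}$-stable, then
\begin{equation}\label{BG}
\ch_{2}^{B}(G)\leq\frac{d(G)^{2}}{2H^{2}\,r(G)}.
\end{equation}
\end{lemma}

\begin{proof}
Applying Lemma \ref{resolution} to $G^{\vee}$ embeds $G$ in a finite sum of line bundles. A subsheaf $F\subseteq G$ injects into a sum of $r(F)$ of them, so the numbers $D_{i}\cdot\ch_{1}(F)$ are bounded above. Let $U=\{\sum h_{i}'D_{i}: h_{i}/2\leq h_{i}'\leq 2h_{i}\}$ and let $c\in\RR$. If $H'\cdot\ch_{1}(F)\geq c$ for some $H'\in U$, then these numbers are also bounded below. Hence such subsheaves give finitely many pairs $(r(F),\ch_{1}(F))$.

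In particular, the maximal slope of a subsheaf is attained, and both filtrations follow by the usual induction on the rank. Moreover, stability of $G$ for $H'\in U$ is decided by finitely many strict linear inequalities in $H'$. So a $\mu_{H}$-stable sheaf is stable for some rational $H'\in U$, and Theorem \ref{bogomolov} applies to it. The discriminant is unchanged by twisting with $B$, so the Hodge index theorem on $X$ gives $2r(G)\ch_{2}^{B}(G)\leq\ch_{1}^{B}(G)^{2}\leq d(G)^{2}/H^{2}$.
\end{proof}

By the \emph{slopes} of a coherent sheaf we mean the slopes of the Harder-Narasimhan factors of its torsion free quotient, together with $+\infty$ if it has torsion. As usual, $\Hom(G,G')=0$ if all slopes of $G$ exceed all slopes of $G'$. Tensoring with $\OO(D)$ adds $H\cdot D$ to every slope.

\subsection{Stability conditions}
Let $\cA$ be the heart of a bounded $t$-structure on $D^{b}(\uX)$. Its short exact sequences are the distinguished triangles with all three terms in $\cA$. A homomorphism $Z:\Lambda\to\CC$ is a \emph{stability function} on $\cA$ if every nonzero $E\in\cA$ has $Z(E)\in\RR_{>0}\,e^{i\pi\phi(E)}$ for some $\phi(E)\in(0,1]$. Such an $E$ is \emph{semistable} if $\phi(A)\leq\phi(E)$ for all $0\neq A\subseteq E$.

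\begin{definition}\label{stab}
Let $Z$ be a stability function on $\cA$. The pair $(Z,\cA)$ is a \emph{stability condition with respect to $\Lambda$} if the following hold.
\begin{enumerate}
\item (Harder-Narasimhan property) Each nonzero object of $\cA$ has a finite filtration whose factors are semistable of strictly decreasing phases.
\item (Support property) There is $M>0$ with $\|\ch_{orb}(E)\|\leq M|Z(E)|$ for all semistable $E\in\cA$.
\end{enumerate}
\end{definition}

\section{Calculation on the root gerbe}\label{section3}

In this section we recover the twisted part of $\ch_{orb}(E)$ from $\LL j^{*}E$. Using Theorem \ref{IU}, define $\res_{k}(E)\in K_{0}(C)$ by
\[
[\LL j^{*}E]=\sum_{k=0}^{n-1}p^{*}\res_{k}(E)\otimes\rho_{k}.
\]

\begin{lemma}\label{pr}
For $1\leq k\leq n-1$, we have $\pr_{k}=\res_{1}+\dots+\res_{k}$.
\end{lemma}

\begin{proof}
Both sides vanish on $\pi^{*}K_{0}(X)$. The conormal bundle of $\sC$ is $\rho_{1}$, so for $1\leq l\leq n-1$,
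\[
[\LL j^{*}(F\rho_{l})]=[p^{*}F\otimes\rho_{l}]-[p^{*}F\otimes\rho_{l+1}].
\]
Here $\rho_{n}=p^{*}\OO_{C}(-C)$ has weight zero. Hence both sides send $F\rho_{l}$ to $F$ if $l=k$, and to $0$ otherwise.
\end{proof}

\begin{lemma}\label{chern}
For $F\in K_{0}(C)$, we have $\ch(F\rho_{k})=\rk(F)\ch(\OO_{C}\rho_{k})+\frac1n\deg(F)[\mathrm{pt}]$.
\end{lemma}

\begin{proof}
The group $K_{0}(C)$ is generated by $\OO_{C}$ and the skyscraper sheaves $\OO_{q}$, so it suffices to treat $F=\OO_{q}$. The class $\ch(\OO_{q}\rho_{k})$ lies in top degree, and hence does not depend on $k$. The sheaf $\pi^{*}\OO_{q}$ is locally $\CC[y]/(y^{n})$, so it has a filtration with factors $\OO_{q}\rho_{0},\dots,\OO_{q}\rho_{n-1}$. Thus $n\ch(\OO_{q}\rho_{k})=[\mathrm{pt}]$.
\end{proof}

It follows that $\Lambda$ is a finitely generated subgroup of $\HH^{*}_{CR}(\uX,\QQ)$. In particular, its bounded subsets are finite.

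\section{Construction of tilt stability}\label{section4}

Let $\cT\subset\Coh(\uX)$ consist of the sheaves with all slopes $>0$, and $\cF$ of those with all slopes $\leq0$. By Lemma \ref{realH} this is a torsion pair. By \cite{HRS96}, the category
\[
\cA=\cA_{B,H}=\{E\in D^{b}(\uX):\cH^{-1}(E)\in\cF,\ \cH^{0}(E)\in\cT,\ \cH^{i}(E)=0\text{ for }i\neq-1,0\}
\]
is the heart of a bounded $t$-structure. Each $E\in\cA$ has the subobject $\cH^{-1}(E)[1]$, with quotient $\cH^{0}(E)$. Note that $d\geq0$ on $\cA$.

\begin{definition}\label{tilt}
The \emph{tilt stability condition} $\sigma_{B,H,t}$ is the pair $(Z,\cA)$, where
\[
Z(E)=-\ch_{2}^{B}(E)+t\,r(E)+i\,d(E).
\]
The choice $t=H^{2}/2$ gives the usual central charge $-\int e^{-B-iH}\ch(E)$.
\end{definition}

The Bogomolov inequality will be used only through the next lemma.

\begin{lemma}\label{bound}
Let $G$ be a torsion free sheaf on $\uX$.
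\begin{enumerate}
\item If all slopes of $G$ lie in $[-a,a]$, then $\Re Z(G)\geq\bigl(t-\frac{a^{2}}{2H^{2}}\bigr)r(G)$.
\item If $G\in\cF$, then $\Re Z(G)\geq-\frac{d(G)^{2}}{2H^{2}}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Sum \eqref{BG} over the stable factors $G_{i}$ of $G$. In the first case $d(G_{i})^{2}/r(G_{i})\leq a^{2}r(G_{i})$. In the second case all $d(G_{i})\leq0$, so $\sum d(G_{i})^{2}/r(G_{i})\leq d(G)^{2}$.
\end{proof}

\begin{proposition}\label{function}
$Z$ is a stability function on $\cA$.
\end{proposition}

\begin{proof}
Let $0\neq E\in\cA$ with $d(E)=0$. Then $\cH^{0}(E)$ has finite support, and all slopes of $\cH^{-1}(E)$ are zero. Lemma \ref{bound}(1) with $a=0$ gives $Z(E)\leq-\ch_{2}(\cH^{0}(E))-t\,r(\cH^{-1}(E))<0$.
\end{proof}

\begin{definition}\label{width}
For $E\in\cA$, let
\[
s(E)=\sup\{-\Re Z(A): A\subseteq E\text{ in }\cA\}\in[0,\infty],\qquad w(E)=|Z(E)|+s(E).
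\]
\end{definition}

Directly from the definition, every subobject $A$ and every quotient $Q$ of $E$ in $\cA$ satisfy
\begin{equation}\label{basic}
-\Re Z(A)\leq w(E),\qquad \Re Z(Q)\leq w(E),\qquad 0\leq d(A),\,d(Q)\leq w(E).
\end{equation}

\begin{lemma}\label{w}
Let $0\neq E\in\cA$.
\begin{enumerate}
\item $w(E)$ is finite.
\item If $E$ is semistable, then $w(E)\leq2|Z(E)|$.
\item If $0\neq A\subseteq E$ and $\phi(A)\geq\phi(E)$, then $w(A)\leq3w(E)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) For $E'\subseteq E$ we have $s(E')\leq s(E)\leq s(E')+s(E/E')$, because any $A\subseteq E$ is an extension of a subobject of $E/E'$ by $A\cap E'$. So we may assume that $E\in\cF[1]$ or $E\in\cT$.

If $E\in\cF[1]$, then every quotient $E/A$ has the form $G[1]$ with $G\in\cF$ and $|d(G)|\leq d(E)$. By Lemma \ref{bound}(2),
\[
-\Re Z(A)=-\Re Z(E)-\Re Z(G)\leq|Z(E)|+\frac{d(E)^{2}}{2H^{2}}.
\]
If $E\in\cT$, Lemma \ref{resolution} gives an exact sequence of sheaves $0\to W\to V\to E\to0$ with $V,W\in\cF$. The triangle $E\to W[1]\to V[1]$ shows that $E\subseteq W[1]$ in $\cA$, so $s(E)\leq s(W[1])<\infty$.

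(2) and (3). We claim that for $0\neq A\subseteq E$,
\[
\phi(A)\leq\phi(E)\ \Longrightarrow\ \Re Z(A)\geq-|Z(E)|,\qquad
\phi(A)\geq\phi(E)\ \Longrightarrow\ \Re Z(A)\leq|Z(E)|.
\]
If $d(E)=0$, this holds because $Z(E)\leq Z(A)<0$. If $d(E)>0$, the two hypotheses say that $\Re Z(A)$ is at least, respectively at most, $\frac{d(A)}{d(E)}\Re Z(E)$, and $0\leq d(A)\leq d(E)$. This proves the claim. The first implication gives (2). The second, together with \eqref{basic}, shows that each of $|\Re Z(A)|$, $d(A)$ and $s(A)$ is at most $w(E)$, which gives (3).
\end{proof}

\section{Support property}\label{section5}

This section proves the theorem of Liu and Shen in the following form.

\begin{theorem}\label{main}
For all $B,H\in\NS(X)_{\RR}$ with $H$ ample and all $t>0$, the pair $\sigma_{B,H,t}$ is a stability condition with respect to the lattice $\Lambda\subset\HH^{*}_{CR}(\uX,\QQ)$.
\end{theorem}

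We will bound three things in turn by $w(E)$: the ranks of the cohomology sheaves of $E$, the restrictions of $E$ to curves, and $\|\ch_{orb}(E)\|$. The following sheaves, which appear in \cite[Section 5]{LS24}, show why restriction is useful.

\begin{example}
Let $B=0$ and $n\geq2$. Take a line bundle $L$ on $X$ and a finite set $Y\subset C$, and let $E=\ker(\pi^{*}L\to\OO_{Y}\rho_{0})$. The two terms of $\ch_{2}(E)=L^{2}/2-|Y|/n$ may cancel, so $Z(E)$ does not control $|Y|$. However, the weight zero summand of $E|_{\sC}$ is $R=(L|_{C}(-Y))\rho_{0}$, and
\[
\Re Z(R)=\frac{|Y|-L\cdot C}{n}+\frac{\sC^{2}}{2}.
\]
The kernel of $E\to R$ is $\pi^{*}L(-\sC)$. When it lies in $\cT$, the sheaf $R$ is a quotient of $E$ in $\cA$, so $\Re Z(R)\leq w(E)$. In general such a kernel need not lie in $\cT$, but we will see that its slopes exceed $-H\cdot\sC$, which is enough.
\end{example}

\begin{notation}
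We write $x\lesssim w(E)$ if $x\leq Mw(E)$ for a constant $M>0$ that depends only on $\uX$, $B$, $H$, $t$, the norm, and the divisors under consideration. This is an upper bound only: it says nothing about $-x$.
\end{notation}

\subsection{Bounding the ranks}

\begin{lemma}\label{rank}
For $E\in\cA$, we have $r(\cH^{0}(E))\lesssim w(E)$ and $r(\cH^{-1}(E))\lesssim w(E)$.
\end{lemma}

\begin{proof}
Let $a=\sqrt{tH^{2}}$ and $i\in\{-1,0\}$. Cut the slope filtration of $\cH^{i}(E)$ into the part $G$ with slopes in $[-a,a]$ and the remaining part $G'$. Then $a\,r(G')\leq|d(G')|\leq d(E)\leq w(E)$. If $i=0$, then $G$ is a quotient of $E$ in $\cA$. If $i=-1$, then $G[1]$ is a subobject of $E$. In both cases, Lemma \ref{bound}(1) and \eqref{basic} give $\frac t2r(G)\leq\Re Z(G)\leq w(E)$.
\end{proof}

\subsection{Bounding the restriction to a curve}
Fix a nonzero effective divisor $D$ on $\uX$, and let $E\in\cA$. Since $\cH^{-1}(E)$ is torsion free, the map $\cH^{-1}(E)(-D)\to\cH^{-1}(E)$ is injective. So $E|_{D}$ has cohomology sheaves only in degrees $-1$ and $0$. Both are supported on $D$, and $\cH^{0}(E|_{D})$ is the cokernel of $\cH^{0}(E)(-D)\to\cH^{0}(E)$.

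\begin{proposition}\label{restriction}
Let $E\in\cA$.
\begin{enumerate}
\item Every quotient sheaf $R$ of $\cH^{0}(E|_{D})$ satisfies $d(R)\lesssim w(E)$ and $\Re Z(R)\lesssim w(E)$.
\item Every subsheaf $K$ of $\cH^{-1}(E|_{D})(D)$ satisfies $d(K)\lesssim w(E)$ and $-\Re Z(K)\lesssim w(E)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $a=H\cdot D>0$.

(1) Let $N$ be the kernel of the surjection of sheaves $\cH^{0}(E)\to R$. Write $0\to N'\to N\to F\to0$ with $N'\in\cT$ and $F\in\cF$. Then $Q=\cH^{0}(E)/N'$ is a quotient of $E$ in $\cA$, and
\[
Z(R)=Z(Q)-Z(F),\qquad r(F)\leq r(\cH^{0}(E)).
\]
The map $\cH^{0}(E)(-D)\to\cH^{0}(E)$ lands in $N$, and the induced map $\cH^{0}(E)(-D)\to F$ is surjective away from $D$. If $F\neq0$, its last Harder-Narasimhan factor therefore receives a nonzero map from a sheaf with all slopes $>-a$. So all slopes of $F$ lie in $(-a,0]$. By \eqref{basic} and Lemma \ref{bound}(1),
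\[
d(R)\leq w(E)+a\,r(F),\qquad \Re Z(R)\leq w(E)+\frac{a^{2}}{2H^{2}}\,r(F).
\]
We conclude by Lemma \ref{rank}.

(2) Let $P=(E|_{D})(D)[-1]$. It has no cohomology in negative degrees, we have $K\subseteq\cH^{0}(P)$, and there is a triangle
\begin{equation}\label{triangle}
E(D)[-1]\longrightarrow P\longrightarrow E\longrightarrow E(D).
\end{equation}
The torsion sheaf $K$ lies in $\cA$. Let $T$ and $A\subseteq E$ be the kernel and the image in $\cA$ of the composition $K\to P\to E$. Taking cohomology sheaves of $T\to K\to A$ shows that $T$ is a sheaf in $\cT$ and that $0\to\cH^{-1}(A)\to T\to K$ is an exact sequence of sheaves. Since $\cH^{-1}(A)\subseteq\cH^{-1}(E)$, we get
\[
Z(K)=Z(A)+Z(T),\qquad r(T)\leq r(\cH^{-1}(E)).
\]

Let $S\subseteq T$ be the part of the slope filtration with slopes $>a$, including the torsion. All slopes of $\cH^{-1}(E)(D)$ are $\leq a$, so
\[
\Hom(S,E(D)[-1])=\Hom(S,\cH^{-1}(E)(D))=0.
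\]
By \eqref{triangle}, the composition
\[
\Hom(S,K)\hookrightarrow\Hom(S,\cH^{0}(P))=\Hom(S,P)\longrightarrow\Hom(S,E)
\]
is injective. As $S\to T\to K\to E$ is zero, so is $S\to K$. Thus $S\subseteq\cH^{-1}(A)\in\cF$, which forces $S=0$. So $T$ is torsion free with all slopes in $(0,a]$. By \eqref{basic} and Lemma \ref{bound}(1),
\[
d(K)\leq w(E)+a\,r(T),\qquad -\Re Z(K)\leq w(E)+\frac{a^{2}}{2H^{2}}\,r(T).
\]
We conclude again by Lemma \ref{rank}.
\end{proof}

\begin{corollary}\label{summand}
Suppose that $D$ is irreducible. For $E\in\cA$, every direct summand $G$ of $E|_{D}$ satisfies $|d(G)|\lesssim w(E)$ and $\Re Z(G)\lesssim w(E)$.
\end{corollary}

\begin{proof}
Proposition \ref{restriction} applies to $R=\cH^{0}(G)$ and $K=\cH^{-1}(G)(D)$. The sheaf $K$ has rank zero and $\ch_{1}(K)$ is a multiple of $D$. Hence
\[
Z(G)=Z(R)-Z(K(-D))=Z(R)-Z(K)-\frac{D^{2}}{H\cdot D}\,d(K).
\]
Both claims follow, since $d(R)$ and $d(K)$ are nonnegative.
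\end{proof}

\subsection{Bounding the orbifold Chern character}
We now prove \eqref{introestimate}. We use the following observation twice. If $c_{i}>0$ are finitely many fixed constants, then
\begin{equation}\label{twosided}
x_{i}\lesssim w(E)\text{ for all }i\quad\text{and}\quad\Bigl|\sum_{i}c_{i}x_{i}\Bigr|\lesssim w(E)
\qquad\Longrightarrow\qquad|x_{i}|\lesssim w(E)\text{ for all }i.
\end{equation}
Indeed, $-c_{i}x_{i}=\sum_{l\neq i}c_{l}x_{l}-\sum_{l}c_{l}x_{l}$.

\begin{proposition}\label{estimate}
For every $E\in\cA$, we have $\|\ch_{orb}(E)\|\lesssim w(E)$.
\end{proposition}

\begin{proof}
For an effective divisor $D$ we have $\ch(E|_{D})=(1-e^{-D})\ch(E)$, so
\begin{equation}\label{restrictedcharge}
\Re Z(E|_{D})=-D\cdot\ch_{1}^{B}(E)+\tfrac12D^{2}\,r(E).
\end{equation}

\textbf{Step 1: The untwisted sector.}
Lemma \ref{rank} gives $|r(E)|\lesssim w(E)$, and hence $|\ch_{2}^{B}(E)|\leq|Z(E)|+t|r(E)|\lesssim w(E)$. Let $x_{i}=-D_{i}\cdot\ch_{1}^{B}(E)$. By \eqref{restrictedcharge} and Corollary \ref{summand} for $G=E|_{D_{i}}$, we have $x_{i}\lesssim w(E)$. By \eqref{basis} we have $\sum h_{i}x_{i}=-d(E)$. So \eqref{twosided} gives $|x_{i}|\lesssim w(E)$. The $D_{i}$ form a basis of $\NS(X)_{\RR}$, and therefore $\|\ch(E)\|\lesssim w(E)$.

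\textbf{Step 2: The twisted sectors.}
By Theorem \ref{IU}, the complex $\LL j^{*}E$ is the direct sum of its weight spaces. Thus
\[
E|_{\sC}=j_{*}\LL j^{*}E=G_{0}\oplus\dots\oplus G_{n-1},\qquad[G_{k}]=\res_{k}(E)\rho_{k}.
\]
Corollary \ref{summand} gives $|d(G_{k})|\lesssim w(E)$ and $\Re Z(G_{k})\lesssim w(E)$. By \eqref{restrictedcharge} and Step 1, we have $|\sum_{k}\Re Z(G_{k})|\lesssim w(E)$. So \eqref{twosided} gives $|Z(G_{k})|\lesssim w(E)$ for every $k$. By Lemma \ref{chern},
\[
Z(G_{k})=\rk(\res_{k}(E))\,Z(\OO_{C}\rho_{k})-\tfrac1n\deg(\res_{k}(E)),\qquad\Im Z(\OO_{C}\rho_{k})=H\cdot\sC>0.
\]
The imaginary part shows that $|\rk(\res_{k}(E))|\lesssim w(E)$, and then the real part shows that $|\deg(\res_{k}(E))|\lesssim w(E)$. By Lemma \ref{pr}, the same bounds hold for the rank and degree of each $\pr_{k}(E)$.
\end{proof}

\subsection{Harder-Narasimhan filtrations and the support property}

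\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{function}, $Z$ is a stability function. The support property follows from Proposition \ref{estimate} and Lemma \ref{w}(2).

It remains to construct the Harder-Narasimhan filtration of a nonzero $E\in\cA$. By Proposition \ref{estimate} and Lemma \ref{w}(1) and (3), the nonzero subobjects of $E$ of phase at least $\phi(E)$ have classes in a bounded subset of $\Lambda$. So the set
\[
\Sigma(E)=\{Z(A):0\neq A\subseteq E,\ \phi(A)\geq\phi(E)\}
\]
is finite. We can therefore choose $0\neq E_{1}\subseteq E$ of maximal phase, and with $|Z(E_{1})|$ maximal among subobjects of that phase. Then $E_{1}$ is semistable. Every nonzero subobject of $E/E_{1}$ has phase less than $\phi(E_{1})$, since otherwise its preimage in $E$ would contradict the choice of $E_{1}$.

Repeat this with $E/E_{1}$, and continue as long as the quotient is nonzero. We get a chain $0=E_{0}\subsetneq E_{1}\subsetneq E_{2}\subsetneq\cdots$ whose factors are semistable of strictly decreasing phases. If $i\geq1$ and $E_{i}\neq E$, then
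\[
\phi(E_{i})\geq\phi(E_{i}/E_{i-1})>\phi(E/E_{i}),
\]
so $Z(E_{i})\in\Sigma(E)$. The numbers $Z(E_{i})$ are pairwise distinct, because $Z$ does not vanish on nonzero objects of $\cA$. Hence the chain reaches $E$ after finitely many steps.
\end{proof}

\begin{remark}\label{disconnected}
If the smooth curve $C$ is disconnected, then $\ch(\pr_{k}(E))$ records a rank and a degree on each component. Section \ref{section3} and Step 2 of Proposition \ref{estimate} apply to each component of $\sC$ separately, and the rest of the proof is unchanged.
\end{remark}

\end{document}
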